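# Sharp conditions for family-wise error control in multiple testing of local maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** The STEM algorithm of Schwartzman, Gavrilov and Adler detects peaks by testing the local maxima of smoothed data. Its Bonferroni version was stated to control the family-wise error rate (FWER) when the search length $L$ and the signal strength $a$ grow with $a^2/\log L\to\infty$. We determine the signal strength that is actually required. For $L^\beta$ peaks, with $\beta$ below an explicit critical exponent, none is required. For order $L$ peaks whose smoothed shape vanishes to order $k$ at the ends of its support, the threshold is an explicit multiple of $(\log L)^{1/2}$ if $k\le2$, and of $(\log L)^{(k-1)/2}(\log\log L)^{-(k-2)/2}$ if $k>2$. Below the threshold the FWER tends to one. The original condition is therefore stronger than needed for $k\le2$ and insufficient for $k>2$. We then remove the condition by testing the two halves of the smoothing window separately. The modified algorithm controls the FWER for every $L$ and all peak shapes and amplitudes. In white noise it is power consistent down to a squared signal-to-noise ratio of $2\max(1,2\beta)\log L$, which is optimal among procedures with this guarantee.

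## 1. Introduction

Smoothing makes weak peaks easier to detect, but it also moves signal into places where there was none. A procedure that reports a location as lying in a peak must therefore guard against two kinds of error: noise maxima far from any signal, and noise maxima lifted by the edge of a neighboring peak. The second kind arises in the *transition region*, the part of the smoothed support that lies outside the true support [Perone Pacifico et al. (2007)].

Schwartzman, Gavrilov and Adler (2011), hereafter SGA, introduced the STEM algorithm, which smooths the data, assigns a $p$-value to each local maximum and applies a multiple testing correction. Their Theorem 4 states that the Bonferroni version asymptotically controls the FWER if the number of peaks is proportional to $L$ and $(\log L)/a^2\to0$. They remark that a sufficiently small limit would do, and leave the constant unspecified.

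Later work has mostly concerned other error rates. Cheng and Schwartzman (2017) obtain false discovery rate (FDR) control in any dimension under the same growth condition, and Cheng et al. (2020) treat the sphere. Green and Taylor (2025) control per-comparison error rates for high-curvature peaks, taking the smoothed signal as the target. Kou (2017) studies support recovery for rectangular signals. To our knowledge, SGA's theorem has remained the best FWER guarantee for STEM relative to the unsmoothed supports.

We first find the sharp form of that theorem. The answer depends on the number of peaks and on how fast a smoothed peak vanishes at the ends of its support. SGA's proof uses a positive lower bound on the slope in the transition region. This hypothesis is absent from their statement, although Cheng and Schwartzman (2017) impose it explicitly. It forces a corner at each end of the smoothed peak, and so it fails for every continuous kernel. Without it, the theorem can fail completely.

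We then ask whether FWER control is possible with no condition on signal strength. For STEM it is not, but a change in the testing step achieves it in finite samples. A local maximum is reported only if there is evidence of signal on both sides of it. We also identify the exact cost of this guarantee in white noise.

The modified step is an intersection–union test [Berger (1982)]. Frossard and Renaud (2022) likewise combine tests from the two ends of a cluster. Our adaptive version screens with one statistic before testing the other, an idea from replicability and mediation analysis [Bogomolov and Heller (2018), Djordjilović, Hemerik and Thoresen (2022), Wang et al. (2022)]. It spends the error level sequentially, as in online testing [Tian and Ramdas (2021)].

## 2. Theory

### 2.1. The model

We search the interval $[-L/2,L/2]$ for peaks in
$$y(t)=\mu(t)+z(t),\qquad \mu(t)=\sum_{j=1}^J a_jh_j(t),\qquad a_j>0.$$
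Each $h_j\ge0$ is bounded, and its support $S_j=\{h_j>0\}$ is a bounded open interval. The kernel $w\ge 0$ is bounded and unimodal, and $\{w>0\}$ is an open interval of length $\gamma$ containing $0$. A subscript $\gamma$ denotes convolution with $w$, so that $y_\gamma=\mu_\gamma+z_\gamma$.

Throughout, as in SGA, the smoothed supports $S_{j,\gamma}=\{h_{j,\gamma}>0\}$ are disjoint and lie in the search interval, and boundary effects are ignored. In particular, $J\le L/\gamma$. The kernel and the law of the noise are fixed, while the signal may change with $L$. The signal, smoothed null and transition regions are
$$\mathbb S_1=\bigcup_jS_j,\qquad \mathbb S_{0,\gamma}=[-L/2,L/2]\setminus\bigcup_jS_{j,\gamma},\qquad \mathbb T=\bigcup_jT_j,\quad T_j=S_{j,\gamma}\setminus S_j .$$

We refer to the following conditions.

**(C1)** The process $z_\gamma$ is zero-mean, stationary, ergodic and Gaussian, with $C^3$ paths and unit variance. Each $h_{j,\gamma}$ is $C^2$ on $S_{j,\gamma}$ and has a single critical point there, which lies in $S_j$. Also, $\liminf|\mathbb S_{0,\gamma}|/L>0$.

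**(C2)** $(\log L)/\min_ja_j^2\to0$ and $J/L$ has a positive limit.

**(C3)** The peaks have a common shape, $h_j=h(\cdot-\tau_j)$. With $g=w*h$, the derivative $\dot g$ is piecewise monotone with finitely many pieces. For some $c>0$ and $k\ge1$, we have $|\dot g|\sim ckd^{k-1}$, and hence $g\sim cd^k$, as the distance $d$ to either end of the support of $g$ tends to zero.

**(C4)** The covariance function $r$ of $z_\gamma$ satisfies $(|r(t)|+|\dot r(t)|+|\ddot r(t)|)\log t\to0$ as $t\to\infty$.

Conditions (C1) and (C2) describe SGA's setting. The last requirement in (C1) is implicit there and explicit in Cheng and Schwartzman (2017). Condition (C3) allows explicit constants, and SGA's proof covers its case $k=1$. Condition (C4), of Berman's type, is used only to prove that control fails. For a shape $h$, we write $S$ for its support and $T=\{g>0\}\setminus S$ for its transition region.

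### 2.2. The STEM algorithm and error definitions

Assume (C1), and put $\lambda_2=\operatorname{var}\dot z_\gamma$, $\lambda_4=\operatorname{var}\ddot z_\gamma$ and $\delta^2=\lambda_4-\lambda_2^2$, which is positive by ergodicity. The local maxima of $z_\gamma$ occur at rate $\rho=(2\pi)^{-1}\sqrt{\lambda_4/\lambda_2}$. Their heights have tail function
$$F(v)=\bar\Phi\Big(\frac{v\sqrt{\lambda_4}}{\delta}\Big)+\sqrt{\frac{2\pi\lambda_2^2}{\lambda_4}}\,\phi(v)\,\Phi\Big(\frac{v\lambda_2}{\delta}\Big),\tag{1}$$
where $\bar\Phi=1-\Phi$ [Cramér and Leadbetter (1967); SGA, Proposition 2].

Let $\tilde T$ be the set of points in the search interval where $\dot y_\gamma=0$ and $\ddot y_\gamma<0$, and let $\tilde m=\#\tilde T$. STEM with the Bonferroni correction at level $\alpha\in(0,1)$ reports the points $t\in\tilde T$ with
$$y_\gamma(t)>\tilde u=F^{-1}(\alpha/\tilde m).$$

For any procedure, FWER is the probability of reporting a point outside $\mathbb S_1$. We write $\operatorname{Power}_j$ for the probability of reporting a point in $S_j$, and $\operatorname{Power}$ for its average over $j$. These are SGA's definitions. All limits are as $L\to\infty$.

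### 2.3. Strong control of FWER

The Bonferroni threshold is close to $u=\sqrt{2\log L}$. A significant maximum at $t$ thus requires $z_\gamma(t)$ to exceed about $u-\mu_\gamma(t)$, and it requires $\dot z_\gamma(t)=-\dot\mu_\gamma(t)$. The joint cost of these two requirements is
$$D(t)^2=(u-\mu_\gamma(t))_+^2+\dot\mu_\gamma(t)^2/\lambda_2 .$$
Define
$$\Lambda=\int_{\mathbb T}e^{-D^2/2}\Big(1+\frac{|\ddot\mu_\gamma|}{1+(u-\mu_\gamma)_+}\Big)dt,\qquad
Q=\sum_{j=1}^J\sup_{T_j}\frac{e^{-D^2/2}}{[1+(u-\mu_\gamma)_+](1+|\dot\mu_\gamma|)} .$$

**Theorem 1.** *Apply STEM with the Bonferroni correction, and assume (C1).*

*(i) If $\Lambda\to0$, then $\limsup\operatorname{FWER}\le\alpha$.*

*(ii) If (C3) and (C4) hold and $Q\to\infty$, then $\operatorname{FWER}\to1$.*

The proofs for this subsection are in Section 4.2. The two criteria are close enough to give sharp thresholds. Under (C3), define
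$$f_t(A)=(1-Ag(t))_+^2+\frac{A^2\dot g(t)^2}{\lambda_2},\qquad \Psi(A)=\inf_{t\in T}f_t(A),$$
$$\kappa=\inf_T\frac{|\dot g|}{g}>0,\qquad \beta_*=\frac{\kappa^2}{\kappa^2+\lambda_2}.$$
The minimum of $f_t$ over $A>0$ is $\dot g^2/(\dot g^2+\lambda_2g^2)$, so $\inf_A\Psi(A)=\beta_*$.

**Theorem 2 (Sparse peaks).** *Assume (C1), (C3) and $\log J/\log L\to\beta<1$.*

*(i) If $\liminf\min_j\Psi(a_j/u)>\beta$, then $\limsup\operatorname{FWER}\le\alpha$.*

*(ii) If (C4) holds and $\limsup\max_j\Psi(a_j/u)<\beta$, then $\operatorname{FWER}\to1$.*

*In particular, the FWER is controlled for all amplitudes if $\beta<\beta_*$. Under (C4), it tends to one for some amplitudes if $\beta>\beta_*$.*

For $\beta=1$, let $A(t)$ be the unique positive root of $f_t(A)=1$, namely
$$A(t)=\begin{cases}2g/(g^2+\dot g^2/\lambda_2),&|\dot g|\ge\sqrt{\lambda_2}\,g,\\ \sqrt{\lambda_2}/|\dot g|,&\text{otherwise.}\end{cases}$$
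Near an end of the support, $A(t)\sim2\lambda_2d^{2-k}/(ck^2)$. Hence $A_*=\sup_TA(t)$ is finite exactly when $k\le2$. Put $\ell=\log(uL/J)$ and
$$a^*=\begin{cases}A_*u,&k\le2,\\[1mm] \dfrac{\lambda_2u}{ck(k-1)}\left[\dfrac{(k-2)\lambda_2u^2}{2k(k-1)^2\,\ell}\right]^{(k-2)/2},&k>2.\end{cases}\tag{2}$$

**Theorem 3 (Dense peaks).** *Assume (C1), (C3) and $\log J/\log L\to1$. Fix $\varepsilon\in(0,1)$.*

*(i) If $\min_ja_j\ge(1+\varepsilon)a^*$, then $\limsup\operatorname{FWER}\le\alpha$.*

*(ii) If (C4) holds, $\max_ja_j\le(1-\varepsilon)a^*$ and $u\min_ja_j/\ell\to\infty$, then $\operatorname{FWER}\to1$.*

When $J$ is proportional to $L$, we have $\ell\sim\frac12\log\log L$, and the last condition in (ii) holds whenever the amplitudes are bounded away from zero. For $k\le2$, Theorem 3 replaces (C2) by the optimal constant. For $k>2$,
$$a^*\asymp(\log L)^{(k-1)/2}(\log\log L)^{-(k-2)/2},$$
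so (C2) is insufficient. Near a smooth edge there are points where the signal lifts the noise appreciably, yet is flat enough for the noise to create a maximum.

**Example 4.** Let $z$ be white noise, scaled so that $z_\gamma$ has unit variance, and let $w$ and $h$ be the probability density proportional to $(1-t^2)_+^4$. Then $z_\gamma$ has $C^3$ paths and a finite range of dependence. The function $g$ is $C^2$, piecewise polynomial and log-concave, its only critical point in $(-2,2)$ is $0$, and $k=9$.

Place the peaks $10$ units apart. Conditions (C1), (C3) and (C4) hold, and
$$a^*\asymp(\log L)^4(\log\log L)^{-7/2}.$$
With $a_j=\log L$, condition (C2) holds as well, but $\operatorname{FWER}\to1$. Thus Theorem 4 of SGA is false without an additional hypothesis such as their slope bound, when supports are understood as the sets on which the peaks are positive.

In the other direction, this example has $\lambda_2=34/7$ and $\kappa=|\dot g(1)|/g(1)\approx6.23$, so $\beta_*\approx0.89$. With $L^{0.88}$ peaks, the FWER is controlled whatever their amplitudes.

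### 2.4. Control of FWER for all signals

We now drop (C1)–(C4). Split the smoothed process as $y_\gamma=y^-+y^+$, where
$$y^-(t)=\int_{s<t}w(t-s)y(s)\,ds,\qquad y^+(t)=\int_{s>t}w(t-s)y(s)\,ds,$$
and define $\mu^\pm$ and $z^\pm$ likewise. We assume only that each of $z^\pm$ is a zero-mean stationary Gaussian process with continuous paths and variance $\sigma_\pm^2>0$. This includes *white noise*, for which $z(s)\,ds=\sigma\,dB(s)$ with $B$ a Brownian motion. Local maxima are now meant in the usual sense, without reference to derivatives.

Let $v_\pm(p)$ be the smallest $v$ such that $\mathrm P(\max_{[0,\gamma]}z^\pm>v)\le p$. Put
$$n=\lfloor L/\gamma\rfloor+1,\qquad H=\sum_{i=1}^n\frac1i,\qquad b_\pm=\sigma_\pm\sqrt{\log L}\quad(L>1).$$

**Algorithm 5 (Split-window STEM).** Find the local maxima of $y_\gamma$ and apply one of the following rules.

*Fixed rule.* Report a local maximum $t$ if $y^\pm(t)>v_\pm(\alpha/(2n))$ for both signs.

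*Adaptive rule, for white noise.*

1. Scan the search interval from left to right. Let $\theta_1$ be the first point with $y^-\ge b_-$, and let $\theta_{i+1}$ be the first such point at or after $\theta_i+\gamma$.
2. Every $t$ with $y^-(t)\ge b_-$ lies in exactly one block $[\theta_i,\theta_i+\gamma)$. Set $n_+(t)=i$, which is at most $n$.
3. Define $n_-(t)$ symmetrically, scanning from right to left for $y^+\ge b_+$.
4. Report a local maximum $t$ if, for both signs,
$$y^\pm(t)\ge b_\pm\quad\text{and}\quad y^\pm(t)>v_\pm\Big(\frac{\alpha}{2Hn_\pm(t)}\Big).$$

**Theorem 6.** *For every $L$ and every signal in Section 2.1, the fixed rule has $\operatorname{FWER}\le\alpha$. Under white noise, so does the adaptive rule.*

The proof is in Section 4.3. The number, shapes and amplitudes of the peaks are unrestricted, and the peaks need not be unimodal. The FDR is controlled too, since it is at most the FWER.

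### 2.5. Power

Fix a shape $h$ such that $g=w*h$ attains its maximum only at a point $t_0\in S$. Split $g=g^-+g^+$ as above, and put
$$\nu=\min_\pm g^\pm(t_0)/\sigma_\pm>0 .$$

**Theorem 7.** *Fix $\varepsilon>0$. In each of the following cases, $\operatorname{Power}_j\to1$ uniformly over the peaks $h_j=h(\cdot-\tau_j)$ that satisfy the stated bound. The other peaks are arbitrary.*

*(i) The fixed rule is used and $a_j\nu\ge(1+\varepsilon)\sqrt{2\log L}$.*

*(ii) The noise is white, the adaptive rule is used, $J+|\mathbb S_1|=O(L^\beta)$ and $a_j\nu\ge(1+\varepsilon)\sqrt{\max(1,2\beta)\log L}$.*

Thus the modified algorithm remains power consistent under (C2). The adaptive rule does not use $\beta$.

### 2.6. Optimal signal strength

Let the noise be white, and let $h$ be unimodal with $|S|=\gamma$. Place the origin so that the two *halves* $h1_{(-\infty,0)}$ and $h1_{(0,\infty)}$ have equal $L^2$ norms. The matched kernel is $w(t)=h(-t)$, and a peak of amplitude $a$ has $\operatorname{SNR}=a\|h\|_2/\sigma$.

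**Theorem 8.** *Fix $\beta\in(0,1]$ and $\varepsilon\in(0,1)$.*

*(i) Suppose $J+|\mathbb S_1|=O(L^\beta)$. The adaptive rule with the matched kernel has $\operatorname{Power}_j\to1$, uniformly over peaks of shape $h$ with*
$$\operatorname{SNR}^2\ge(1+\varepsilon)\,2\max(1,2\beta)\log L .$$

*(ii) Let $a=a(L)$ satisfy*
$$\operatorname{SNR}^2\le(1-\varepsilon)\,2\max(1,2\beta)\log L .$$
*Consider the signals in Section 2.1 that have at most $L^\beta$ peaks, each a translate of $ah$ or of one of its halves. Any procedure with $\operatorname{FWER}\le\alpha$ for all these signals has $\operatorname{Power}\le\alpha+o(1)$ for one of them, in which a fraction $1-o(1)$ of the peaks are translates of $ah$.*

For $\beta\le1/2$, this is the usual detection level $2\log L$. For dense peaks, validity over unknown shapes doubles it. Theorems 7 and 8 are proved in Section 4.4.

The shape need not be known. Let $w_1,w_2,\ldots$ be dense in $L^2$ among the kernels whose support has length at most $\gamma$. Run the adaptive rule with $w_i$ at level $2^{-i}\alpha$, and pool the reported points. If the $S_j$ are at least $\gamma$ away from each other and from $\pm L/2$, this single procedure has $\operatorname{FWER}\le\alpha$. It also satisfies part (i) for every fixed unimodal $h$ with $|S|\le\gamma$, as shown in Section 4.4.

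## 3. Discussion

A strong-signal condition cannot be dropped from the FWER theorem for STEM once the number of peaks exceeds $L^{\beta_*}$, and for dense smooth peaks it must be strengthened. The difficulty lies in using one statistic both to detect signal and to locate it. Testing the half-windows separately removes the difficulty under the same separation of peaks that SGA assume. Example 4 concerns the FWER only and does not contradict their FDR conclusions.

Some questions remain. We have not determined the FWER in the critical windows, such as $a/a^*\to1$, or how large the inflation is at practical values of $L$. The optimal constant in Theorem 8 is proved only for white noise, and the law of the noise is assumed known throughout. Higher dimensions would need a replacement for the left-to-right scan in the adaptive rule.

## 4. Technical details

In Sections 4.1 and 4.2 we omit the subscript $\gamma$ from $y_\gamma$, $\mu_\gamma$ and $z_\gamma$. Constants $C$ and $c'$ are positive, may change from line to line, and do not depend on $L$, $j$ or the amplitudes.

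### 4.1. Supporting results

The variable $\dot z(t)$ is independent of $(z(t),\ddot z(t))$. On an interval $I$ where $\mu$ is $C^2$, the Kac–Rice formula therefore reads
$$\mathrm E\#\{t\in\tilde T\cap I:y(t)>v\}=\int_I\frac{\phi(\dot\mu/\sqrt{\lambda_2})}{\sqrt{\lambda_2}}\,\mathrm E\big[(-\ddot y(t))_+1\{y(t)>v\}\big]dt .\tag{3}$$
By Bulinskaya's lemma, $y$ almost surely has no degenerate critical points in $I$. For both facts see Azaïs and Wschebor (2009). The finitely many endpoints of the supports almost surely do not belong to $\tilde T$.

We use three elementary estimates. First, (1) shows that $F(v)/\phi(v)$ has a positive limit, so
$$F^{-1}(x/L)=u+O(1/u)\tag{4}$$
uniformly for $x$ in compact subsets of $(0,\infty)$. Second, for all real $x$,
$$\bar\Phi(x)\asymp e^{-x_+^2/2}/(1+x_+).\tag{5}$$
Since $\mu\ge0$, changing $u$ by $O(1/u)$ changes $e^{-(u-\mu)_+^2/2}$ and $1+(u-\mu)_+$ by uniformly bounded factors. Third, under (C3), a change of variable on each monotone piece of $\dot\mu$ gives, for $\varphi\ge0$,
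$$\int_{S_{j,\gamma}}\varphi(\dot\mu)|\ddot\mu|\,dt\le C\int_{\mathbb R}\varphi(x)\,dx .\tag{6}$$

We also use the following form of the hypercontractivity theorem of Nelson (1973). If $X$ and $X'$ are jointly Gaussian standard normal vectors whose cross-covariance matrix has norm at most $\chi$, then
$$\mathrm P(X\in E,\ X'\in E')\le[\mathrm P(X\in E)\mathrm P(X'\in E')]^{1/(1+\chi)} .\tag{7}$$

**Lemma 9.** *Under (C1), $\mathrm P(\tilde m\ge(1-\varepsilon)\rho|\mathbb S_{0,\gamma}|)\to1$ for every $\varepsilon>0$.*

*Proof.* Let $X_i$ be the number of local maxima of $z$ in the cell $[i\eta,(i+1)\eta)$, truncated at $M$. An ergodic stationary Gaussian process is weakly mixing [Cornfeld, Fomin and Sinai (1982), Chapter 14]. Hence
$$\sum_{i=0}^N|\operatorname{cov}(X_0,X_i)|=o(N).$$
The sum of $X_i$ over any set of cells in the search interval therefore has variance $o(L^2)$.

The cells in the interior of $\mathbb S_{0,\gamma}$ have total length at least $|\mathbb S_{0,\gamma}|-2\eta(J+1)$, and $y=z$ on them. By Chebyshev's inequality,
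$$\tilde m\ge\eta^{-1}\mathrm E X_0\,\big[|\mathbb S_{0,\gamma}|-2\eta(J+1)\big]-o_{\mathrm P}(L).$$
Now $J\le L/\gamma$, $|\mathbb S_{0,\gamma}|\ge c'L$, and $\mathrm EX_0\uparrow\rho\eta$ as $M\to\infty$. Choose $\eta$ small and then $M$ large. ∎

**Lemma 10.** *Assume (C1) and (C3), and fix $\eta>0$. If $D^2\ge2b+\eta\dot\mu^2/\lambda_2$ on $T_j$ for a number $b$, then the contribution of $T_j$ to $\Lambda$ is at most*
$$e^{-b}\Big[\int_Te^{-\eta a_j^2\dot g^2/(2\lambda_2)}dt+\frac Cu\Big].$$

*Proof.* On $T_j$ we have $u\le(u-\mu)_++|\dot\mu|/\kappa$, so
$$\frac1{1+(u-\mu)_+}\le\frac{1+|\dot\mu|/\kappa}{u}.$$
Apply (6) with $\varphi(x)=(1+|x|/\kappa)e^{-\eta x^2/(2\lambda_2)}$ to the term containing $\ddot\mu$. ∎

### 4.2. Strong control of FWER

*Proof of Theorem 1(i).* Fix $\varepsilon\in(0,1/2)$ and let
$$u_-=F^{-1}\Big(\frac{\alpha}{(1-\varepsilon)\rho|\mathbb S_{0,\gamma}|}\Big).$$
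By Lemma 9, $\tilde u\ge u_-$ with probability tending to one. The expected number of maxima above $u_-$ in $\mathbb S_{0,\gamma}$ is $\alpha/(1-\varepsilon)$.

For $t\in\mathbb T$, write $-\ddot z(t)=\lambda_2z(t)+\delta W$, where $W$ is standard normal and independent of $z(t)$. With $x=u_--\mu(t)$,
$$\mathrm E\big[(-\ddot y(t))_+1\{z(t)>x\}\big]\le\lambda_2\phi(x_+)+(\delta+|\ddot\mu(t)|)\bar\Phi(x).$$
By (3)–(5), the expected number of maxima above $u_-$ in $\mathbb T$ is at most $C\Lambda$. Thus $\operatorname{FWER}\le\alpha/(1-\varepsilon)+C\Lambda+o(1)$. Let $L\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Theorem 1(ii).* Equations (3) and (6) give $\mathrm E\tilde m\le CL$. Fix $K$ and put $u_+=\max\{u,F^{-1}(\alpha/(KL))\}$. Then $u_+=u+O(1/u)$, and $\tilde u\le u_+$ outside an event of probability at most $C/K$.

Choose $t_j\in T_j$ attaining at least half of the $j$th supremum in $Q$, and define
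$$E_j=\{y(t_j)>u_+,\ \dot y(t_j)\dot\mu(t_j)<0\}.$$
By the independence of $z(t_j)$ and $\dot z(t_j)$,
$$p_j:=\mathrm P(E_j)=\bar\Phi(u_+-\mu(t_j))\,\bar\Phi(|\dot\mu(t_j)|/\sqrt{\lambda_2}).$$
Hence $\sum_jp_j\to\infty$ by (5). Also, $D^2\ge\beta_*u^2$ on $\mathbb T$, so $p_j\le L^{-\beta_*}$.

Let $e_j$ be the endpoint of $S_{j,\gamma}$ on the same side of the mode as $t_j$. With probability at least $1-J\bar\Phi(u)=1-o(1)$, we have $y(e_j)=z(e_j)\le u_+$ for all $j$. Suppose that this holds and that $E_j$ occurs. Then $y(t_j)>y(e_j)$, and $y$ increases when we move from $t_j$ toward $e_j$. Its maximum between these two points is therefore interior and exceeds $u_+$. This gives a point of $\tilde T\cap\mathbb T$ above $u_+$. It remains to show that $\mathrm P(\bigcup_jE_j)\to1$.

Let $\chi(d)$ be the norm of the cross-covariance matrix of the standard normal vectors $(z,\dot z/\sqrt{\lambda_2})$ at distance $d$. By (C4), $\chi(d)\log d\to0$. Discard the indices with $p_j<L^{-2}$, whose total probability is $O(1/L)$. The points $t_j$ lie in disjoint intervals of length at least $\gamma$. Order them from left to right and retain one residue class modulo a large fixed integer. We may thereby assume that $\chi\le\beta_*/8$ for all distinct pairs, while still $\sum_j p_j\to\infty$.

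For $i\ne j$, (7) gives
$$\mathrm P(E_i\cap E_j)\le p_ip_jL^{4\chi(|t_i-t_j|)}.$$
If $|t_i-t_j|>L^{\beta_*/4}$, this is $(1+o(1))p_ip_j$, uniformly. For each $i$, there are $O(L^{\beta_*/4})$ other indices $j$, and each contributes at most $p_iL^{-\beta_*/2}$. Thus $N=\sum_j1_{E_j}$ satisfies
$$\mathrm EN^2\le(1+o(1))[(\mathrm EN)^2+\mathrm EN].$$
Consequently $\mathrm P(N\ge1)\ge(\mathrm EN)^2/\mathrm EN^2\to1$, and $\liminf\operatorname{FWER}\ge1-C/K$. Let $K\to\infty$. ∎

*Proof of Theorem 2.* We have $\inf_{T_j}D^2=u^2\Psi(a_j/u)$. For $0<\eta<1$, it follows that on $T_j$
$$D^2\ge(1-\eta)u^2\Psi(a_j/u)+\eta\dot\mu^2/\lambda_2 .$$
Lemma 10 gives $\Lambda\le C\sum_jL^{-(1-\eta)\Psi(a_j/u)}$. In case (i), this tends to zero for small $\eta$.

In case (ii), there is an $\eta>0$ such that, for large $L$, each $T_j$ contains a point with $D^2\le(\beta-\eta)u^2$. The denominator in $Q$ is $O(u^2)$ at that point. So $Q\ge c'JL^{-\beta+\eta}/u^2\to\infty$. Theorem 1 gives both assertions, and the last two claims follow from $\inf\Psi=\beta_*$. ∎

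*Proof of Theorem 3.* Note that $\ell\ge\log(\gamma u)\to\infty$ and $\ell=o(u^2)$.

*Part (i), $k\le2$.* Put $A=a_j/u$ and $\theta=1/(1+\varepsilon)$. Then $f_t(\theta A)\ge1$ for all $t\in T$. Convexity gives
$$(1-\theta Ag)_+^2\le\theta(1-Ag)_+^2+1-\theta .$$
Together these imply $(1-Ag)_+^2+\theta A^2\dot g^2/\lambda_2\ge1$, that is,
$$D^2\ge u^2+(1-\theta)\dot\mu^2/\lambda_2 .$$
Since $\min_ja_j\to\infty$ and $\dot g\ne0$ on $T$, Lemma 10 and dominated convergence give $\Lambda=o(J/L)=o(1)$.

*Part (i), $k>2$.* For $P,R>0$, the maximum of $Pd^k-Rd^{2k-2}$ over $d>0$ is a constant multiple of $P^{(2k-2)/(k-2)}R^{-k/(k-2)}$. For $P=uac$ and $R=(ack)^2/(2\lambda_2)$, the maximizer and the maximum are
$$d_a=\Big[\frac{\lambda_2u}{ack(k-1)}\Big]^{1/(k-2)},\qquad
\Xi(a)=\frac{(k-2)\lambda_2u^2d_a^2}{2k(k-1)^2}=\ell\Big(\frac{a^*}{a}\Big)^{2/(k-2)} .\tag{8}$$

Fix a small $\eta>0$. Choose $d_0$ so that $g\le(1+\eta)cd^k$ and $\dot g^2\ge(1-\eta)(ck)^2d^{2k-2}$ for $d\le d_0$. At such points, (8) gives
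$$u\mu-(1-\eta)\frac{\dot\mu^2}{2\lambda_2}\le(1+O(\eta))\,\Xi(a_j)\le(1-\varepsilon')\ell\tag{9}$$
for some $\varepsilon'\in(0,1)$, provided that $\eta$ is small enough in terms of $\varepsilon$ and $k$. On the rest of $T_j$, the left side of (9) is at most $Cua_j-c'a_j^2$. This is negative for large $L$, because $a^*/u\to\infty$.

As $(u-\mu)_+^2\ge u^2-2u\mu$, Lemma 10 applies with $b=u^2/2-(1-\varepsilon')\ell$. Moreover, $|\dot g|\ge c'd^{k-1}$ on $T$. The integral in that lemma is therefore at most $Ca_j^{-1/(k-1)}$, which is at most $C\sqrt\ell/u$ by (2). Hence
$$\Lambda\le C\frac JL\,e^{(1-\varepsilon')\ell}\frac{\sqrt\ell}{u}=Ce^{-\varepsilon'\ell}\sqrt\ell\to0 .$$

*Part (ii).* Take a peak whose term in $Q$ is smallest, and let $a$ be its amplitude. At any point of its transition region, with $\xi=(u^2-D^2)/2$,
$$Q\ge c'\,\frac{e^{\xi-\ell}}{1+|\dot\mu|}.\tag{10}$$
It suffices to show that $Q\to\infty$ along every subsequence on which $a/u$ has a limit $A\in[0,\infty]$.

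Suppose that $A<\infty$. Then $A<A_*$, by hypothesis if $k\le2$ and because $A_*=\infty$ otherwise. Fix $t\in T$ and $A_1$ with $A<A_1<A(t)$. The function $f_t$ is convex, with $f_t(0)=1$ and $f_t(A_1)<1$. So $f_t(a/u)\le1-c'a/u$ for large $L$, which gives $\xi\ge c'au$. Since $au/\ell\to\infty$ and $1+|\dot\mu|\le Cu\le Ce^\ell$, the right side of (10) diverges.

Suppose that $A=\infty$, so that $k>2$. Take the point at distance $d_a\to0$ from an end of the smoothed support. There, $u\mu$ and $\dot\mu^2$ are both of order $\Xi(a)\asymp u^2d_a^2$. In particular, $\mu=o(u)$ and $\mu^2=o(\Xi(a))$. Thus
$$\xi=u\mu-\frac{\mu^2}2-\frac{\dot\mu^2}{2\lambda_2}\sim\Xi(a)\ge(1-\varepsilon)^{-2/(k-2)}\ell ,$$
and $|\dot\mu|=O(\sqrt\xi)$. Again the right side of (10) diverges. Theorem 1 completes the proof. ∎

### 4.3. Control of FWER for all signals

**Lemma 11.** *If $t\notin\mathbb S_1$, then $\mu^-(t)=0$ or $\mu^+(t)=0$.*

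*Proof.* If $\mu^-(t)>0$, some $S_i$ has a point to the left of $t$, and $t\in S_{i,\gamma}$. If $\mu^+(t)>0$, some $S_j$ has a point to the right of $t$, and $t\in S_{j,\gamma}$. If both hold, disjointness gives $i=j$. Since $S_j$ is an interval, it then contains $t$. ∎

*Proof of Theorem 6.* By Lemma 11, at a falsely reported point $y^\pm=z^\pm$ for at least one sign. The search interval is covered by $n$ intervals of length $\gamma$. For the fixed rule, a union bound over these intervals and the two signs gives $\operatorname{FWER}\le\alpha$.

For the adaptive rule, consider the filtration generated by the increments of $B$ up to time $t$. The kernel has bounded variation. Integration by parts therefore expresses $z^-(t)$ and $z^+(t)$ as fixed continuous linear functionals of the increments of $B$ on $[t-\gamma,t]$ and $[t,t+\gamma]$, respectively. So $y^-$ is continuous and adapted, and the $\theta_i$ are stopping times, with $\theta_i=\infty$ if the scan has ended.

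By the strong Markov property, given $\theta_i<\infty$, the process $(z^+(\theta_i+s))_{s\ge0}$ has the law of $(z^+(s))_{s\ge0}$. Hence
$$\mathrm P\Big(\exists i:\ \theta_i<\infty,\ \max_{[\theta_i,\theta_i+\gamma]}z^+>v_+\Big(\frac{\alpha}{2Hi}\Big)\Big)\le\sum_{i=1}^n\frac{\alpha}{2Hi}=\frac\alpha2 .$$
This event contains the event that a point with $\mu^+(t)=0$ is reported. Reversing time gives the same bound for $\mu^-(t)=0$. ∎

### 4.4. Power

The Borell–TIS inequality [Adler and Taylor (2007), Theorem 2.1.1] gives, with $C=\max_\pm\mathrm E\max_{[0,\gamma]}z^\pm$ and $x>0$,
$$\mathrm P\Big(\max_{[0,\gamma]}z^\pm>C+x\Big)\le e^{-x^2/(2\sigma_\pm^2)},\qquad v_\pm(p)\le\sigma_\pm\sqrt{2\log(1/p)}+C .\tag{11}$$

*Proof of Theorem 7.* Put $\omega=2$ in case (i) and $\omega=\max(1,2\beta)$ in case (ii). We first show that, with probability tending to one, all thresholds in the rule are at most $(1+o(1))\sigma_\pm\sqrt{\omega\log L}$. For the fixed rule this follows from (11).

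For the adaptive rule, cover the search interval by $n$ disjoint half-open cells of length $\gamma$. Each contains at most one $\theta_i$. At most $|\mathbb S_1|/\gamma+3J$ cells meet a smoothed support. In any other cell $y^-=z^-$, and (11) bounds the probability of reaching $b_-$ by $L^{-1/2+o(1)}$. The same holds for the reverse scan. By Markov's inequality, both scans have at most $L^{\omega/2+o(1)}$ blocks with probability tending to one. Since $H=O(\log L)$ and $\omega\ge1$, the claim follows from (11).

By continuity of $g^\pm$, there is an interval $I=[t_1,t_2]\subset S$ around $t_0$ such that
$$g(t_0)>\max\{g(t_1),g(t_2)\},\qquad \min_I\frac{g^\pm}{\sigma_\pm}>\frac{1+\varepsilon/2}{1+\varepsilon}\,\nu .\tag{12}$$
No other peak contributes to $\mu^\pm$ on $\tau_j+I$. The maximum of $|z^\pm|$ on that interval has a law that does not depend on $L$ or $j$, while $a_j\to\infty$. So, with probability tending to one uniformly, $y_\gamma$ has a local maximum inside $\tau_j+I$, and
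$$y^\pm\ge(1+\varepsilon/4)\sigma_\pm\sqrt{\omega\log L}$$
throughout that interval. This maximum is reported. ∎

*Proof of Theorem 8(i).* For the matched kernel, $g$ is the autocorrelation of $h$. By the Cauchy–Schwarz inequality, its only maximizer is $t_0=0$. Also, $g^\pm(0)=\|h\|_2^2/2$ and $\sigma_\pm^2=\sigma^2\|h\|_2^2/2$. Thus $a\nu=\operatorname{SNR}/\sqrt2$, and Theorem 7(ii) applies.

For the pooled procedure, FWER control follows by summing the levels. The quantities $g$, $g^\pm$ and $\sigma_\pm$ depend continuously on the kernel in $L^2$, uniformly in $t$. The strict inequalities (12), with the same $I$ and $\nu$, therefore hold for some fixed $w_i$. The proof of Theorem 7 applies to that kernel at the fixed level $2^{-i}\alpha$. ∎

*Proof of Theorem 8(ii).* Place $N=\lfloor L/(3\gamma)\rfloor$ sites at spacing $3\gamma$, and let $J_0=\lfloor\min(L^\beta,N)/2\rfloor$. At each site, either half of $ah$ may be present or absent. Put $\Delta=\operatorname{SNR}/\sqrt2$.

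The standardized projections $X_i^\pm$ of the data on the two halves at site $i$ are sufficient statistics. They are independent normal variables with unit variance. The mean is $\Delta$ if the half is present and $0$ otherwise.

Fix $M$, and call site $i$ *typical* if $|X_i^\pm-\Delta|\le M$ for both signs. At a typical site, the likelihood ratio of absence to presence of either half satisfies
$$e^{-\Delta^2/2-M\Delta}\le e^{-\Delta X_i^\pm+\Delta^2/2}\le e^{M^2/2}.\tag{13}$$
We choose a prior, independent across sites, under which each half at a typical site is absent with posterior probability at least $\pi$, where $J_0\pi\to\infty$.

*Case $\beta>1/2$.* Use only $J_0$ sites, and put $\vartheta=1/\log L$. Each site carries only the left half with probability $\vartheta$, only the right half with probability $\vartheta$, and the full peak otherwise. For large $L$, (13) shows that the posterior odds of either half-peak against the full peak are at most one at a typical site. So we may take
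$$\pi=\frac\vartheta3\,e^{-\Delta^2/2-M\Delta}.$$
Since $\Delta^2/2\le(1-\varepsilon)\beta\log L$, we have $J_0\pi\to\infty$.

*Case $\beta\le1/2$.* Each of the $N$ sites carries a full peak with probability $J_0/N\le1/2$ and is empty otherwise. By (13), we may take
$$\pi=\frac12\min\Big\{1,\frac{N}{2J_0}e^{-\Delta^2-2M\Delta}\Big\}.$$
Since $\Delta^2\le(1-\varepsilon)\log L$, again $J_0\pi\to\infty$.

Under either prior, with probability tending to one, $J_0/2\le J\le L^\beta$ and a fraction $1-o(1)$ of the peaks are full. In particular, the prior probability of a false report is at most $\alpha+o(1)$.

Let $K$ be the number of typical sites at which the procedure reports a point in the support of the corresponding full peak. Such a point is false if the half on its side is absent; for a point at the center, use either side. Given the data and any randomization of the procedure, the states of the sites remain independent. The conditional probability of no false report is therefore at most $(1-\pi)^K$. For every $\eta>0$,
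$$\mathrm P(K\ge\eta J_0)\le\alpha+o(1)+(1-\pi)^{\eta J_0}=\alpha+o(1).$$

The number of detected peaks is at most $K$ plus the number of occupied sites that are not typical. The latter has expectation at most $[4\bar\Phi(M)+o(1)]J_0$. The prior mean of the power is thus at most
$$\alpha+2\eta+8\bar\Phi(M)+o(1).$$
The priors do not depend on $\eta$ or $M$, so this mean is at most $\alpha+o(1)$. The signals of the required form have prior probability tending to one. Hence one of them has $\operatorname{Power}\le\alpha+o(1)$. ∎
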